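\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sgh}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ph}{ph}

\title[Stability conditions on relative graded Brauer graph algebras]
{Relative graded Brauer graph algebras, stability conditions and quadratic differentials: a short proof}
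\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christ, Haiden and Qiu identified a union of components of the space of stability conditions of a relative graded Brauer graph algebra with a moduli space of quadratic differentials. We give an elementary proof of their theorem, valid over any field. It uses no perverse schobers, no $A_\infty$-deformations, no classification of objects and no analysis of walls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relative graded Brauer graph algebras}

An \emph{S-graph} $\Sgh$ is a decorated ribbon graph which records the combinatorial type of a generic quadratic differential of infinite area. It determines a moduli space $\cM(\Sgh)$ of marked differentials with prescribed zeros, poles and exponential singularities \cite{HKK17}. To $\Sgh$ and a compatible integer $n$, Christ--Haiden--Qiu \cite{CHQ24} attach a finite-dimensional dg-algebra $A(\Sgh,n)$, the \emph{relative graded Brauer graph (RGB) algebra}. The purpose of this article is to reprove their description of its stability conditions.

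\begin{theorem}[Theorem~\ref{thm:main}]\label{introthm}
Let $\Sgh$ be an S-graph, let $n\geq 2$ be compatible with $\Sgh$, and let the ground field be arbitrary. There is a map
\[
f\colon \cM(\Sgh)\longrightarrow \Stab(\per A(\Sgh,n))
\]
which maps $\cM(\Sgh)$ biholomorphically onto a union of connected components.
\end{theorem}

The map has a simple characterization. Each graded saddle connection $\gamma$ of a differential $\varphi$ gives an object $Y_\gamma$, and $f(\varphi)$ is the only stability condition in which every $Y_\gamma$ is semistable with the phase and the period of $\gamma$.

\subsection{The two earlier proofs}

We know of two proofs, both in \cite{CHQ24}. The first, for $n\geq 3$, combines Theorems~1.1 and~1.2 there. It realizes $A(\Sgh,n)$ inside a curved $A_\infty$-deformation of the Fukaya category of the surface. A transfer theorem of Haiden \cite{Hai21} then reduces the claim to the main theorem of Haiden--Katzarkov--Kontsevich \cite{HKK17}, which rests on a classification of all objects of the Fukaya category.

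The second is Theorem~1.5 there, phrased in terms of framed differentials. Under an assumption on the characteristic, it constructs a perverse schober for the Koszul dual of $A(\Sgh,n)$ and applies the main theorem of \cite{CHQ23}. That theorem follows the strategy of \cite{BS15,BMQS24}: flips are matched with simple tilts, and the map is then extended over the remaining walls.

We use none of these results.

\subsection{Outline of the argument}

There are three steps.
\begin{enumerate}
\item \emph{Objects.} On the universal cover of the surface, arcs are interval modules over a totally ordered set, so their morphisms and exact triangles can be read off. Pushing them down to $\per A(\Sgh,n)$ gives a finite length heart for every differential without horizontal saddle connections.
\item \emph{Semistability.} A saddle connection which crosses several horizontal strips is a side of a Euclidean triangle whose other sides cross fewer strips. Applied in two directions, this observation shows that all saddle connections are semistable. The map $f$ is then defined on the whole moduli space at once.
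\item \emph{Closedness of the image.} Changing the real part of the central charge never leads out of the chamber of a finite length heart. Any limit point of the image can therefore be reached from the image along two straight segments, one real and one imaginary.
\end{enumerate}

Several ingredients are borrowed. The flat geometry and the S-graphs come from \cite{HKK17}, and the relation between saddle connections and stable objects from \cite{BS15,HKK17}. The first step combines covering theory \cite{BG82} with the classical description of algebras derived equivalent to type $A$ \cite{AH81}; see also \cite{DK18}. The presentation of $A(\Sgh,n)$ in Lemma~\ref{lem:koszul} appears in \cite[Section~3.2]{CHQ24}, and its use in Lemma~\ref{lem:descent} is modeled on \cite{Hai21}. Both lemmas are proved here. Varying the real and imaginary parts of a central charge separately is the device of Bayer's proof of the deformation theorem \cite{Bay19}. We have not seen it used to prove closedness, nor have we seen the argument of the second step.

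From the literature we quote only the horizontal strip decomposition (Proposition~\ref{prop:strips}) and general facts about graded curves, dg-categories, t-structures and stability conditions.

\subsection{Scope}

Theorem~1.1 of \cite{CHQ24} is stated for a larger family of $A_\infty$-categories, which includes categories attached to flat surfaces of finite area. Such a surface has no S-graph and hence no RGB algebra. Our argument relies on finite length hearts and does not cover that case.

\subsection{Notation}
\begin{itemize}
\item $\kk$ is the ground field, and $\mathbb H\subset\mathbb C$ is the open upper half-plane.
\item $\Hom^j(X,Y)=\Hom(X,Y[j])$. Modules are right modules, and paths are composed from right to left.
\item $X*Y$ is the class of objects $E$ which fit into an exact triangle $X\to E\to Y\to X[1]$.
\end{itemize}

\section{Flat surfaces and RGB algebras}

In this section we introduce the two sides of Theorem~\ref{introthm}. We also rewrite the RGB algebra in a convenient form and collect the facts about hearts which we need.

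\subsection{Flat surfaces and S-graphs}

We follow \cite[Section~2]{HKK17}. A \emph{flat surface} is the metric completion of the regular locus of a quadratic differential on a compact Riemann surface. Zeros, poles, exponential singularities and marked regular points are allowed. The points added in the completion are the \emph{conical points}, of angle $m\pi$ with $m\in\mathbb Z_{>0}\cup\{\infty\}$.

A \emph{saddle connection} $\gamma$ is a straight segment which meets the conical points exactly in its ends. A \emph{grading} of $\gamma$ is a choice of \emph{phase} $\ph\gamma\in\mathbb R$ such that $\gamma$ makes the angle $\pi\ph\gamma$ with the horizontal. The shift $\gamma[1]$ has phase $\ph\gamma+1$, and the \emph{period} of $\gamma$ is $Z(\gamma)=\operatorname{length}(\gamma)\,e^{i\pi\ph\gamma}$.

\begin{definition}
An \emph{S-graph} $\Sgh$ is a finite connected graph with at least one edge, together with the following data. Each vertex is either \emph{internal} or \emph{boundary}. The halfedges at an internal vertex are cyclically ordered, and those at a boundary vertex are totally ordered. Each \emph{corner}, that is, each pair $(i,i+1)$ of successive halfedges, carries an integer $d(i,i+1)\geq 1$.

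The \emph{degree} of an internal vertex is the sum of the integers at its corners. An integer $n>0$ is \emph{compatible} with $\Sgh$ if all these degrees divide $n$.
\end{definition}

Fix $\Sgh$. Take a horizontal strip for each edge and $d(i,i+1)-1$ half-planes for each corner. At each boundary vertex, add infinitely many half-planes before the first halfedge and after the last one. Gluing these pieces along horizontal rays gives a flat surface $\varphi_0$ of infinite area.

Let $\Sigma$ be the real blow-up of $\varphi_0$ at the conical points, graded by the horizontal line field $\nu$. Thus the boundary components of $\Sigma$ correspond to the vertices of $\Sgh$. The space $\cM=\cM(\Sgh)$ parametrizes, up to isotopy, flat structures $\varphi$ with blow-up $\Sigma$ together with a homotopy class of paths from $\nu$ to the horizontal line field of $\varphi$. It is a complex manifold with the periods as local coordinates. A graded saddle connection of any $\varphi\in\cM$ is a graded arc in $\Sigma$.

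The \emph{rotation} $R_\theta$, for $\theta\in\mathbb R$, is the biholomorphism of $\cM$ which keeps the metric and lowers all phases by $\theta$. We call $\varphi$ \emph{saddle-free} if it has no horizontal saddle connection. Since $\varphi$ has countably many saddle connections, $R_\theta\varphi$ is saddle-free for all but countably many $\theta$.

\begin{proposition}[{\cite[Sections~2.4 and~6]{HKK17}}]\label{prop:strips}
Let $\varphi\in\cM$ be saddle-free.
\begin{enumerate}
\item The horizontal rays from the conical points cut the surface into half-planes and finitely many strips, with one conical point on each boundary line. Each strip contains exactly one saddle connection. These saddle connections, graded with phases in $(0,1)$, are the edges of an S-graph $\Sgh_\varphi$ onto which the surface deformation retracts. Its vertices are all the conical points.
\item The saddle-free differentials whose S-graph consists of the same graded arcs as $\Sgh_\varphi$, up to homotopy, form an open set $U_\varphi\subset\cM$. The periods of the $N$ edges give a biholomorphism $U_\varphi\cong\mathbb H^N$.
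\end{enumerate}
\end{proposition}

By construction, $\Sgh_{\varphi_0}=\Sgh$.

\subsection{From S-graphs to RGB algebras}

Fix a compatible integer $n\geq 2$. Consider the graded quiver whose vertices are the edges of $\Sgh$, with an arrow $a_i$ of degree $d(i,i+1)$ for each corner $(i,i+1)$, pointing from the edge of $i$ to the edge of $i+1$. Let $B$ be its path algebra modulo the relations $a_ja_i=0$, where $i+1$ and $j$ are the two different halves of an edge. A basis of $B$ is given by the idempotents $1_e$ and the nontrivial paths which turn around a single vertex of $\Sgh$.

Call a halfedge internal or boundary according to its vertex. If $i$ is a halfedge at an internal vertex of degree $m$, let $c_i\in B$ be the path from $i$ to $i$ which turns $n/m$ times around the vertex. It has degree $n$.

\begin{definition}[\cite{CHQ24}]\label{def:rgb}
The \emph{RGB algebra} $A=A(\Sgh,n)$ is the dg-algebra obtained from $B$, on which $d=0$, by adjoining a loop $\tau_i$ of degree $n-1$ for each boundary halfedge $i$. These loops satisfy $\tau_i^2=0$, and $a_i\tau_i=(-1)^{|a_i|}\tau_{i+1}a_i$ for each corner at a boundary vertex. In addition, for each edge $\{i,j\}$:
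\begin{enumerate}
\item if $i$ and $j$ are internal, then $c_i=(-1)^{n-1}c_j$;
\item if $i$ and $j$ are boundary, then $\tau_i=(-1)^n\tau_j$ and $d\tau_i=0$;
\item if $i$ is internal and $j$ is boundary, then $d\tau_j=(-1)^nc_i$ and $a_i\tau_j=\tau_ja_{i-1}=a_ic_i=0$.
\end{enumerate}
\end{definition}

\begin{remark}
The last three relations in (3) are not listed in \cite[Definition~2.7]{CHQ24}. They are implicit in the basis given in Section~2.3 of that paper, and they are imposed in its Section~3.2. Without them the algebra need not be finite-dimensional.
\end{remark}

\begin{lemma}\label{lem:koszul}
The dg-algebra $A$ is quasi-isomorphic to a dg-algebra $K=B\oplus B\tau$ in which $|\tau|=n-1$, $d\tau\in B$, and $\tau b=\rho(b)\tau$ for all $b\in B$. Here $\rho$ is an automorphism of $B$ which fixes the idempotents and multiplies each arrow by a sign.
\end{lemma}

\begin{proof}
Choose a sign $s_i$ for each halfedge so that $s_j=(-1)^ns_i$ for each edge $\{i,j\}$. Put
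\[
w=\sum_{i\text{ internal}}s_ic_i\,,\qquad \rho(a_i)=(-1)^{|a_i|}s_is_{i+1}a_i\,.
\]
Then $\rho(w)=(-1)^nw$. Moreover $wb=(-1)^{|b|}\rho(b)w$: for an arrow at an internal vertex this follows from $a_ic_i=c_{i+1}a_i$, and for an arrow at a boundary vertex both sides vanish. These two identities say that $d\tau=w$ respects the relations $\tau^2=0$ and $\tau b=\rho(b)\tau$. This defines $K$.

Let $J\subset B$ be the ideal spanned by the nontrivial paths at internal vertices and the idempotents of the edges with two internal ends. The map $b\mapsto bw$ is injective on $J$, because it sends the basis elements of $J$ to nonzero combinations of disjoint sets of paths. Hence $I=Jw\oplus J\tau$ is an acyclic dg-ideal of $K$.

Finally, put $\tau_i=s_i1_e\tau$ for each boundary halfedge $i$ of an edge $e$. The ideal $I$ is generated by $1_e\tau$ and $1_ew$ for the edges with two internal ends, and by $a_i\tau$ and $a_iw=\pm a_ic_i$ for the internal halfedges $i$. The resulting presentation of $K/I$ is that of Definition~\ref{def:rgb}.
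\end{proof}

\subsection{Hearts and stability conditions}\label{subsec:stab}

The next lemma is well known, cf.~\cite{AlN09,KY14}. We include its short proof.

\begin{lemma}\label{lem:smc}
Let $\mathcal S$ be a set of objects which generates a $\kk$-linear triangulated category under shifts and cones. Suppose that $\End(S)=\kk$ for $S\in\mathcal S$, and that all other morphisms of degree $\leq 0$ between objects of $\mathcal S$ vanish. Then every object lies in
\begin{equation}\label{eq:ordered}
S_1[k_1]*\dots*S_r[k_r]\qquad\text{for some } S_j\in\mathcal S\text{ and } k_1\geq\dots\geq k_r\,.
\end{equation}
The extension closure of $\mathcal S$ is the heart of a bounded t-structure. It has finite length, and its simple objects are those of $\mathcal S$.
\end{lemma}

\begin{proof}
Write an object as an iterated extension of objects $S_j[k_j]$, in any order and with $r$ minimal. If $k_j<k_{j+1}$, then the connecting morphism $S_{j+1}[k_{j+1}]\to S_j[k_j+1]$ is zero or invertible. If it were invertible, both factors could be deleted. So it is zero, and the two factors can be swapped. This proves \eqref{eq:ordered}.

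Together with the vanishing of morphisms of negative degree, \eqref{eq:ordered} is the criterion \cite[Lemma~3.2]{Bri07} for the extension closure to be a heart. Each nonzero object of this heart has a subobject in $\mathcal S$, and nonzero morphisms within $\mathcal S$ are invertible. Hence the objects of $\mathcal S$ are simple.
\end{proof}

The $S_j$ in \eqref{eq:ordered} are the composition factors of the cohomology objects. In particular, a simple object of the heart admits \eqref{eq:ordered} only with $r=1$ and $k_1=0$.

For a category with Grothendieck group $K_0\cong\mathbb Z^N$, we write $\Stab$ for the Hausdorff space of stability conditions $\sigma=(Z_\sigma,\cP_\sigma)$ with the support property. By Bridgeland's theorem \cite{Bri07,Bay19}, the map $\sigma\mapsto Z_\sigma$ is a local homeomorphism to $\Hom(K_0,\mathbb C)$. Given $\sigma$ and $\varepsilon>0$, every $\sigma'$ close enough to $\sigma$ satisfies $\cP_{\sigma'}(t)\subset\cP_\sigma(t-\varepsilon,t+\varepsilon)$ for all $t$, and the same with $\sigma$ and $\sigma'$ exchanged. Rotations act on $\Stab$ by lowering phases.

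Let $\cH$ be a finite length heart with $N$ simple objects. Any choice of central charges in $\mathbb H$ for these objects defines a stability condition with heart $\cH$ \cite[Propositions~2.4 and~5.3]{Bri07}. It has the support property, since a multiple of $\operatorname{Im}Z$ bounds the length on $\cH$. These stability conditions are exactly those for which all simple objects of $\cH$ lie in $\cP(0,1)$. They therefore form an open \emph{chamber} $U(\cH)\cong\mathbb H^N$.

\section{Objects from arcs}

In this section we attach an object of $\per A$ to each graded saddle connection. The computations take place on the universal cover of $\Sigma$, in Subsection~\ref{subsec:typeA}. We descend to $\per A$ in Subsection~\ref{subsec:descent}.

\subsection{Arcs in the universal cover}

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$, with deck group $G$, and let $V$ be the set of its boundary components. The interior of $\widetilde\Sigma$ is a disk, and $V$ is cyclically ordered counterclockwise. By an \emph{arc} in $\widetilde\Sigma$ we mean the homotopy class of a path joining two different elements of $V$. It is determined by its ends. Two arcs \emph{cross} if their ends are distinct and interleave, and any three elements of $V$ span a \emph{triangle} of arcs.

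Every lift of a saddle connection is an arc, since a primitive of $\sqrt\varphi$ takes different values at its ends. If $\varphi$ is saddle-free, then by Proposition~\ref{prop:strips} the lifts of the edges of $\Sgh_\varphi$ form a tree $\widetilde\Sgh_\varphi$ with vertex set $V$. Its edges do not cross, and $G$ acts freely on them.

The arcs ending at $p\in V$ are totally ordered counterclockwise. If a graded arc $\beta$ follows a graded arc $\alpha$ in this order, then the boundary path from $\alpha$ to $\beta$ has a degree $i(\alpha,\beta)\in\mathbb Z$, called the \emph{index}. We use its standard properties \cite[Sections~2 and~3]{HKK17}:
\begin{itemize}
\item $i(\alpha[k],\beta[l])=i(\alpha,\beta)+k-l$;
\item $i(\alpha,\beta)+i(\beta,\gamma)=i(\alpha,\gamma)$ for three arcs in order at a common end;
\item the indices at the three corners of a triangle add up to $1$.
\end{itemize}
If $\alpha$ and $\beta$ are saddle connections enclosing the angle $\pi\vartheta$, then
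\begin{equation}\label{eq:index}
i(\alpha,\beta)=\vartheta+\ph\alpha-\ph\beta\,.
\end{equation}
For two edges of $\widetilde\Sgh_\varphi$, this is the number of horizontal rays between them. It is at least $1$, and it equals $d(i,i+1)$ at a corner of $\widetilde\Sgh=\widetilde\Sgh_{\varphi_0}$.

\subsection{The category of the universal cover}\label{subsec:typeA}

Let $\widetilde B$ be the graded category whose objects are the edges of $\widetilde\Sgh$, with the following basis of morphisms: the identities, and one morphism $e\to e'$ of degree $i(e,e')$ whenever $e'$ follows $e$ at a common end. Morphisms at the same end compose by concatenation, and all other products of non-identity morphisms vanish. The group $G$ acts on $\widetilde B$ with orbit category $B$. The quiver of $\widetilde B$ is a tree, because $\widetilde\Sgh$ is a tree and the arrows at each of its vertices form a line. Let $\tD$ be the triangulated category of twisted complexes over $\widetilde B$.

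\begin{proposition}\label{prop:typeA}
There are pairwise non-isomorphic objects $X_\gamma\in\tD$, one for each graded arc $\gamma$ in $\widetilde\Sigma$, such that $X_e=e$ for the edges of $\widetilde\Sgh$, $X_{\gamma[1]}\cong X_\gamma[1]$, and the following hold.
\begin{enumerate}
\item $\End^*(X_\gamma)=\kk$. Suppose that the arcs underlying $\alpha$ and $\beta$ are different and do not cross. If $\beta$ follows $\alpha$ at a common end, then $\Hom^*(X_\alpha,X_\beta)$ is one-dimensional and lies in degree $i(\alpha,\beta)$. Otherwise it is zero.
\item Let $\alpha,\gamma,\beta$ be the sides of a triangle, such that $\gamma$ follows $\alpha$, $\beta$ follows $\gamma$, and $i(\alpha,\gamma)=i(\gamma,\beta)=0$. Then there is an exact triangle of nonzero morphisms
\[
X_\alpha\longrightarrow X_\gamma\longrightarrow X_\beta\longrightarrow X_\alpha[1]\,.
\]
\item $gX_\gamma\cong X_{g\gamma}$ for all $g\in G$.
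\end{enumerate}
\end{proposition}

\begin{proof}
Order $V$ linearly, going counterclockwise from some $o\in V$. For $p<q$, write $pq$ for the arc with these ends. At $p$, the arcs $pq$ come first, in increasing order of $q$. They are followed by the arcs $rp$, in increasing order of $r$.

Grade the arcs $oq$ so that all indices at $o$ vanish. For $o<p<q$, grade $pq$ so that $i(oq,pq)=0$. The triangle with vertices $o,p,q$ gives $i(pq,op)=1$. By additivity,
\begin{equation}\label{eq:standard}
i(pq,pr)=i(pr,qr)=0\quad\text{and}\quad i(qr,pq)=1\qquad\text{for all } p<q<r\,.
\end{equation}

Now linearize the ordered set $V$. That is, take objects $P_p$ with $\Hom(P_p,P_q)=\kk$ for $p\leq q$ and $0$ otherwise. In the homotopy category of bounded complexes of their finite direct sums, put $X_{pq}=\operatorname{Cone}(P_p\to P_q)$. Extend the notation to all gradings by shifting. The space $\Hom^*(P_t,X_{rs})$ is $\kk$ for $r<t\leq s$ and zero otherwise. Hence the objects are pairwise non-isomorphic, and
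\[
\Hom^*(X_{pq},X_{rs})=
\begin{cases}
\kk & \text{if } p\leq r<q\leq s,\\
\kk[-1] & \text{if } r<p\leq s<q,\\
0 & \text{otherwise.}
\end{cases}
\]
Comparing with \eqref{eq:standard} gives (1). For $p<q<r$ we have the exact triangle of nonzero morphisms $X_{pq}\to X_{pr}\to X_{qr}\to X_{pq}[1]$. Its rotations give (2).

It remains to place these objects in $\tD$. The morphism between two arcs with a common end $p$ is represented by a map which is the identity on the term $P_p$. No null-homotopic map has this property, since no nonzero endomorphism of $P_p$ factors through another $P_t$. So these morphisms compose as in $\widetilde B$, and the dg-category spanned by the $X_e$, $e\in\widetilde\Sgh$, has cohomology $\widetilde B$.

Since the quiver of $\widetilde B$ is a tree, we can shift its objects so that all morphisms lie in degree $0$. A dg-category with cohomology in degree $0$ is quasi-equivalent to its cohomology, by truncation. Therefore the $X_e$ generate a triangulated category equivalent to $\tD$ \cite{Kel94}. It contains every $X_\gamma$, by (2) and the connectedness of $\widetilde\Sgh$.

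We prove (3) by induction on the distance in $\widetilde\Sgh$ between the ends of $\gamma$. It is clear for edges. Any other $\gamma$ is a side of a triangle as in (2) whose other sides are shorter. Then $X_\gamma[1]$ is the cone of a nonzero morphism $X_\beta\to X_\alpha[1]$. This morphism is unique up to a scalar by (1), so (3) for $\alpha$ and $\beta$ implies (3) for $\gamma$.
\end{proof}

\subsection{Descent to the RGB algebra}\label{subsec:descent}

The dg-functors $\widetilde B\to B\to K$ and Lemma~\ref{lem:koszul} induce an exact functor
\[
F\colon\tD\longrightarrow\per K\simeq\per A\,.
\]
It sends a lift of an edge $e$ to $1_eA$, and $Fg\cong F$ for all $g\in G$.

\begin{lemma}\label{lem:descent}
Let $X,X'\in\tD$, and suppose that $\Hom^j(X,gX')=0$ for all $j<0$ and all $g\in G$. Then
\[
\Hom^j(FX,FX')\cong\bigoplus_{g\in G}\Hom^j(X,gX')\qquad\text{for all } j\leq 0\,.
\]
\end{lemma}

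\begin{proof}
Denote the direct sum on the right by $W^j$. The morphism complex from $FX$ to $FX'$ consists of matrices with entries in $K=B\oplus B\tau$. The matrices with entries in $B$ form a subcomplex with cohomology $W^*$.

The quotient is the same complex shifted by $[1-n]$, except that $X'$ is replaced by its image under an automorphism of $\widetilde B$ which multiplies each arrow by a sign. As the quiver is a tree, there are signs $\varepsilon_e$ such that the sign of each arrow $e\to e'$ is $\varepsilon_e\varepsilon_{e'}$. So this automorphism is isomorphic to the identity. We obtain exact sequences
\[
W^{j-n}\longrightarrow W^j\longrightarrow\Hom^j(FX,FX')\longrightarrow W^{j+1-n}\,.
\]
The outer terms vanish for $j\leq 0$, because $n\geq 2$.
\end{proof}

\begin{definition}
For a graded saddle connection $\gamma$ of any $\varphi\in\cM$, let $Y_\gamma=FX_{\widetilde\gamma}\in\per A$, where $\widetilde\gamma$ is a lift of $\gamma$. By Proposition~\ref{prop:typeA}(3), its isomorphism class depends only on the homotopy class of the graded arc $\gamma$.
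\end{definition}

\begin{proposition}\label{prop:hearts}
Let $\varphi\in\cM$ be saddle-free. Then Lemma~\ref{lem:smc} applies to the objects $X_e$, $e\in\widetilde\Sgh_\varphi$, in $\tD$, and to the objects $Y_e$, $e\in\Sgh_\varphi$, in $\per A$. In particular, the $Y_e$ are the simple objects of a finite length heart $\cH_\varphi\subset\per A$, and their classes form a basis of $K_0(\per A)$.
\end{proposition}

\begin{proof}
The edges of $\widetilde\Sgh_\varphi$ do not cross, and all indices between them are positive. So the $X_e$ satisfy the conditions on morphisms, by Proposition~\ref{prop:typeA}(1). Since $\widetilde\Sgh_\varphi$ is connected with vertex set $V$, Proposition~\ref{prop:typeA}(2) shows that they generate all the $X_\gamma$, and hence $\tD$.

By Lemma~\ref{lem:descent} and Proposition~\ref{prop:typeA}(3), the $Y_e$ also satisfy the conditions on morphisms. The triangulated category which they generate contains the image of $F$, and thus contains $A$. It has a bounded t-structure by Lemma~\ref{lem:smc}. A triangulated category with a bounded t-structure is idempotent complete \cite{LC07}, so this category is all of $\per A$.
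\end{proof}

\section{Stability conditions from quadratic differentials}

In this section we prove Theorem~\ref{introthm}. We first show that saddle connections are semistable, which defines the map $f$. We then show that $f$ is an open embedding with closed image.

\subsection{Saddle connections are semistable}

For a saddle-free $\varphi$, let $\sigma_\varphi\in U(\cH_\varphi)$ be the stability condition whose central charge $Z_\varphi$ takes the value $Z(e)$ on $Y_e$ for each edge $e$ of $\Sgh_\varphi$.

\begin{lemma}\label{lem:triangle}
Let $\varphi$ be saddle-free, and let $\gamma$ be a saddle connection of $\varphi$ with phase in $(0,1)$. Then $Y_\gamma\in\cH_\varphi$ and $Z_\varphi(Y_\gamma)=Z(\gamma)$.
\end{lemma}

\begin{proof}
We work in the universal cover, where we may assume that $\gamma$ runs upwards from $p$ to $q$. It cannot enter a half-plane, since it would never leave it. So it traverses finitely many strips $T_1,\dots,T_k$, and we use induction on $k$. If $k=1$, then $\gamma$ is an edge of $\Sgh_\varphi$ and there is nothing to prove.

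Let $k>1$. Between $T_j$ and $T_{j+1}$, the segment $\gamma$ crosses a horizontal ray issuing from a conical point $r_j$. Lay out the strips in the plane, glued along these rays. The result is a horizontal band containing $\gamma$, with a slit starting at each $r_j$ and running horizontally away from $\gamma$.

Choose $r=r_j$ with the smallest horizontal distance $\delta$ from $\gamma$. Every horizontal cross-section of the triangle $prq$, other than the one through $r$, starts on $\gamma$ and is shorter than $\delta$. Thus the triangle meets the slits only in $r$. It is therefore a Euclidean triangle in the surface with no conical points besides its vertices. Its sides $pr$ and $rq$ are saddle connections which run upwards through $j$ and $k-j$ strips.

Grade these two sides with phases in $(0,1)$, and call them $\alpha$ and $\beta$ so that $\ph\alpha<\ph\gamma<\ph\beta$. Then $\gamma$ follows $\alpha$, $\beta$ follows $\gamma$, and $i(\alpha,\gamma)=i(\gamma,\beta)=0$ by \eqref{eq:index}. Proposition~\ref{prop:typeA}(2) gives $Y_\gamma\in Y_\alpha*Y_\beta$. Since $Z(\gamma)=Z(\alpha)+Z(\beta)$, the induction hypothesis finishes the proof.
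\end{proof}

\begin{proposition}\label{prop:semistable}
For every $\varphi\in\cM$ there is a unique stability condition $f(\varphi)$ on $\per A$ such that, for every graded saddle connection $\gamma$ of $\varphi$, the object $Y_\gamma$ is semistable of phase $\ph\gamma$ with central charge $Z(\gamma)$. The map $f$ commutes with rotations, and $f(\varphi)=\sigma_\varphi$ if $\varphi$ is saddle-free.
\end{proposition}

\begin{proof}
The defining property is compatible with rotations, so we may assume that $\varphi$ is saddle-free. The heart of a stability condition with this property contains $\cH_\varphi$, and hence equals it. So the only candidate is $\sigma_\varphi$.

By Lemma~\ref{lem:triangle} and shifting, $Z_\varphi(Y_\gamma)=Z(\gamma)\neq 0$ for all graded saddle connections $\gamma$. It remains to show that $Y_\gamma$ is semistable. We may assume that $t=\ph\gamma$ lies in $(0,1)$, so that $Y_\gamma\in\cH_\varphi$. Let
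\[
0\longrightarrow E\longrightarrow Y_\gamma\longrightarrow Q\longrightarrow 0
\]
be exact in $\cH_\varphi$, with $E\neq 0$.

Choose $\theta\in(t,1)$ such that $R_\theta\varphi$ is saddle-free. Put $\cH'=\cH_{R_\theta\varphi}$, and write $H^j$ for cohomology with respect to $\cH'$. Apply Lemma~\ref{lem:triangle} to $R_\theta\varphi$. It shows that the object of a saddle connection lies in $\cH'$ if its $\varphi$-phase is in $(\theta,\theta+1)$, and in $\cH'[-1]$ if its $\varphi$-phase is in $(\theta-1,\theta)$.

In particular, each simple object of $\cH_\varphi$ lies in $\cH'$ or in $\cH'[-1]$. So $E$ and $Q$ have cohomology only in degrees $0$ and $1$. Also $Y_\gamma\in\cH'[-1]$. The exact sequence
\[
0=H^{-1}(Q)\longrightarrow H^0(E)\longrightarrow H^0(Y_\gamma)=0
\]
now gives $E\in\cH'[-1]$. The simple objects of $\cH'[-1]$ come from saddle connections with $\varphi$-phases in $(\theta-1,\theta)$, and $Z_\varphi(E)$ is a nonempty sum of their periods. Hence the phase of $E$ is less than $\theta$. Since $\theta$ can be taken arbitrarily close to $t$, the phase of $E$ is at most $t$.
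\end{proof}

\subsection{The image is a union of components}

\begin{theorem}\label{thm:main}
The map $f\colon\cM\to\Stab(\per A)$ is a biholomorphism onto a union of connected components.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1:} $f$ is a local biholomorphism.

For a saddle-free $\varphi$, the restriction of $f$ to $U_\varphi$ is the composite $U_\varphi\cong\mathbb H^N\cong U(\cH_\varphi)$. The rotations of the open sets $U_\varphi$ cover $\cM$, and $f$ commutes with rotations. So $f$ is a local biholomorphism. Its image is open and contains each chamber $U(\cH_\varphi)$.

\medskip
\noindent\textbf{Step 2:} $f$ is injective.

Let $f(\varphi)=f(\psi)$. After a rotation, both differentials are saddle-free, and then $\cH_\varphi=\cH_\psi$. Let $\beta$ be an edge of $\widetilde\Sgh_\psi$. By Proposition~\ref{prop:hearts}, we can write
\[
X_\beta\in X_{e_1}[k_1]*\dots*X_{e_r}[k_r]
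\]
with edges $e_j$ of $\widetilde\Sgh_\varphi$ and $k_1\geq\dots\geq k_r$. Applying $F$ gives a decomposition \eqref{eq:ordered} of $FX_\beta$ with respect to $\cH_\varphi$. Since $FX_\beta$ is simple in $\cH_\psi=\cH_\varphi$, we have $r=1$ and $k_1=0$. Thus $X_\beta\cong X_{e_1}$, and so $\beta=e_1$.

By symmetry, $\Sgh_\varphi$ and $\Sgh_\psi$ consist of the same graded arcs. Hence $\psi\in U_\varphi$, and $f$ is injective on $U_\varphi$.

\medskip
\noindent\textbf{Step 3:} the image of $f$ is closed.

Let $\sigma$ lie in the closure of the image. The image is invariant under rotations, and the group $Z_\sigma(K_0)$ is countable. So we may assume that this group meets the imaginary axis only in $0$. Write $Z_\sigma=x+iy$ with $x,y\in\Hom(K_0,\mathbb R)$.

Choose an open neighborhood $\Omega$ of $\sigma$ which the central charge maps homeomorphically onto $\Omega_1+i\Omega_2$, where $\Omega_1$ and $\Omega_2$ are convex. We take it so small that
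\begin{equation}\label{eq:close}
\cP_{\sigma'}(t)\subset\cP_\sigma(t-\tfrac12,t+\tfrac12)\qquad\text{for all }\sigma'\in\Omega\text{ and } t\in\mathbb R\,.
\end{equation}
Denote by $\sigma(x',y')$ the point of $\Omega$ with central charge $x'+iy'$. Suppose that $\sigma(x',y')=f(\varphi)$. We claim:
\begin{itemize}
\item[(a)] if $\varphi$ has no horizontal saddle connection, then $\sigma(x'',y')$ is in the image for all $x''\in\Omega_1$;
\item[(b)] if $\varphi$ has no vertical saddle connection, then $\sigma(x',y'')$ is in the image for all $y''\in\Omega_2$.
\end{itemize}
For (a), note that the chamber $U(\cH_\varphi)\cong\mathbb H^N$ puts no condition on the real part of the central charge. So the segment from $x'+iy'$ to $x''+iy'$ lifts to a path in $U(\cH_\varphi)$ starting at $f(\varphi)$. It also lifts to a path in $\Omega$ with the same starting point. The two lifts agree, because the central charge is a local homeomorphism on a Hausdorff space. Thus $\sigma(x'',y')\in U(\cH_\varphi)$, which lies in the image. Claim (b) is the same argument after rotating by $\frac12$.

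The set $\Omega$ meets the image. After a small rotation of such a point, we find $\sigma(x',y')=f(\varphi)$ with $\varphi$ saddle-free. By (a), $\sigma(x,y')=f(\psi)$ for some $\psi\in\cM$.

Suppose that $\psi$ has a vertical saddle connection $\gamma$. Then $x(Y_\gamma)=0$, and so $Z_\sigma(Y_\gamma)=0$ by our choice of rotation. On the other hand, $Y_\gamma$ is nonzero and $f(\psi)$-semistable. By \eqref{eq:close}, the central charges of its Harder--Narasimhan factors for $\sigma$ lie in an open half-plane, so their sum is nonzero. This is a contradiction. Therefore (b) applies to $\psi$, and $\sigma=\sigma(x,y)$ lies in the image.

\medskip
Thus $f$ is an injective local biholomorphism whose image is open and closed.
\end{proof}

\begin{remark}
The algebra $A$ enters the proof only through Lemma~\ref{lem:descent}, which also holds for the functor $\tD\to\per B$. The same argument therefore proves Theorem~\ref{thm:main} for $\per B$. This is the theorem of \cite{HKK17} for the subcategory of the Fukaya category generated by the edges of an S-graph.
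\end{remark}

\end{document}
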